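# $\boldsymbol{\delta}^1_2$ Without Sharps, by One-Sided Coding

Claude

*Autonomous unpublished manuscript*

The lengths of the $\boldsymbol\Delta^1_2$ prewellorderings of the reals have a supremum $\boldsymbol\delta^1_2$, which by the Kunen–Martin theorem (Martin [77]) never exceeds $\omega_2$. Friedman-Woodin [96] proved that one inaccessible suffices to attain this bound with $\omega_1$ inaccessible to reals. Their argument rests on the $\Delta_1$-coding theorem of Friedman-Velickovic [97], a refinement of Jensen coding, whose proof must then be adapted to a large product.

This note gives a direct proof which quotes no coding theorem. Besides the Kunen–Martin bound, it uses only condensation and GCH in $L$, and textbook facts about forcing.

**Theorem** (Friedman-Woodin). *If ZFC is consistent with an inaccessible cardinal, then it is consistent with the statement that $\boldsymbol\delta^1_2=\omega_2$ and $\omega_1^{L[x]}<\omega_1$ for every real $x$.*

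The simplification comes from asking less of the coding. We do not try to make a prescribed set $\Delta_1$. We add reals from which $L_\kappa$ decodes a long wellordering, while shorter levels of $L$ are only required to decode *some* wellfounded relation. Decoding is monotone, and wellfoundedness passes to subrelations. So at a limit of conditions it is enough to check that nothing unwanted is decoded, and no genericity over collapsed hulls is needed. There is no fine structure, reshaping, coding delay or Condensation Condition, and neither extendibility nor distributivity requires an induction on cardinals.

To our knowledge this one-sided arrangement is new, but its ingredients are not. Almost disjoint coding is due to Jensen-Solovay [70]. Coding at singular cardinals by dominating functions, controlled by a definable chain of hulls, is Jensen's method (Beller-Jensen-Welch [82]; see also Friedman [97] and the outline in Friedman-Schindler-Schrittesser [14]). Our safety requirement is a form of David's trick (David [82], Friedman [99]). The diagonal supports come from Friedman [94], and they and the final collapse are used as in Friedman-Woodin [96]. The tree of Lemma 6 is a variant of the Shoenfield and Kunen–Martin trees.

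We first set up the decoding. The ground model is $L$, and $\kappa$ is its least inaccessible. Through Lemma 5, cardinals and cardinalities are those of $L$ unless another model is named. Thus each infinite cardinal below $\kappa$ is $\omega$, a successor, or singular. We write $\delta^+$ for the least infinite cardinal above $\delta$. Tuples of ordinals are coded by Gödel pairing, and the *tag* of $\langle t,\delta,\epsilon\rangle$ is $t$. We abbreviate $\langle 0,\langle x,y\rangle,z\rangle$ by $[x,y,z]$.

**Definitions.** Let $\mu<\kappa$ be an infinite cardinal. If $\mu$ is regular, put $t_\mu=1$ and $c_\mu=\{\delta\mid\delta^+=\mu\}$. If $\mu$ is singular, put $t_\mu=\operatorname{cf}\mu$, and let $c_\mu$ be the $<_L$-least cofinal subset of $\mu$ of ordertype $t_\mu$ consisting of successor cardinals above $t_\mu$. Any functions $h_\epsilon$ $(\epsilon<\mu)$ in $\Pi_\mu=\prod_{\delta\in c_\mu}\delta^+$ are eventually dominated by a single one, namely $\delta\mapsto\sup_{\epsilon<\delta}(h_\epsilon(\delta)+1)$.

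Let $\mu\le\eta<\mu^+$. If $\mu$ is singular, let $\beta(\eta)<\mu^+$ be the least $\beta>\eta$ such that $L_\beta$ satisfies $ZF^-$ and "no ordinal in $[\mu,\eta]$ is a regular cardinal". By recursion, let $f_\eta$ be the $<_L$-least member of $\Pi_\mu$ which eventually dominates each $f_{\eta'}$ with $\mu\le\eta'<\eta$ and, if $\mu$ is singular, each member of $\Pi_\mu\cap L_{\beta(\eta)}$. Put
$$b_\eta=\{\langle t_\mu,\delta,f_\eta(\delta)\rangle\mid\delta\in c_\mu\}.$$
The triple with middle entry $\delta$ lies in $[\delta,\delta^+)$, so $b_\eta$ is an unbounded subset of $\mu$. If $\mu=\lambda^+$ with $\lambda$ an infinite cardinal, then $b_\eta\subseteq[\lambda,\mu)$. If $\mu$ is singular, the cardinalities of the members of $b_\eta$ are distinct successor cardinals.

Call $\gamma$ *suitable* if $L_\gamma\models ZFC+{}$"there is no inaccessible". The largest suitable ordinal is $\kappa$. For suitable $\gamma$, let $b^\gamma_\eta$ be $b_\eta$ as defined in $L_\gamma$.

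**Lemma 1.**

(a) *If $\eta\ne\eta'$, then $b_\eta\cap b_{\eta'}$ is bounded in $|\eta|$.*

(b) *Suppose $\mu=|\eta|$ is singular, $S\subseteq\mu$ belongs to $L_{\beta(\eta)}$, and $S\cap\delta^+$ is bounded in $\delta^+$ for all $\delta<\mu$. Then $S\cap b_\eta$ is bounded in $\mu$.*

(c) *Suppose $\gamma\le\Gamma$ are suitable and $\mu<\gamma$ is an infinite cardinal of $L_\Gamma$. Then $b^\gamma_\eta=b^\Gamma_\eta$ for $\omega\le\eta<(\mu^+)^{L_\gamma}$.*

**Proof.** (a) This is clear if $|\eta'|\le|\eta|$. If $|\eta|<|\eta'|$ and the two sets meet, then $|\eta|$ and $|\eta'|$ are singular with the same cofinality $t$. But $b_{\eta'}\cap|\eta|$ has size less than $t$.

(b) The model $L_{\beta(\eta)}$ sees that $\mu$ is singular, and it is correct about cardinals and regularity below $\mu$. So it contains $c_\mu$, and with it the function $\delta\mapsto\sup(S\cap\delta^+)$ on $c_\mu$. This function is eventually dominated by $f_\eta$.

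(c) By condensation the two models have the same bounded subsets of $\mu$. Both see that every uncountable limit cardinal $\le\mu$ is singular, so they agree on cardinals and their cofinalities up to and including $\mu$. The remaining objects in the definition are least with an absolute property. $\dashv$

**Definitions.** Let $\gamma$ be suitable, $\xi$ an infinite cardinal of $L_\gamma$, and $s$ a set of ordinals, not necessarily constructible. Define $D=D^\gamma_\xi(s)\subseteq\gamma$ by setting $D\cap\xi=s\cap\xi$ and, for $\xi\le\eta<\gamma$,
$$\eta\in D\iff D\cap b^\gamma_\eta\text{ is unbounded in }|\eta|^{L_\gamma}.$$
The relation decoded from $s$ is
$$W^\gamma_\xi(s)=\{(x,y)\mid [x,y,z]\in D\text{ for unboundedly many }z<\gamma\}.$$
Say that $s$ is *safe at $\xi$* if $W^\gamma_\xi(s)$ is wellfounded for every suitable $\gamma$ such that $\xi$ is an infinite cardinal of $L_\gamma$. Say that $s$ is *safe* if it is safe at every $\xi$ which is not a cardinal.

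By induction on $\eta$, the set $D$ increases with $s$, and changing $s\cap\xi$ on a bounded subset of $\xi$ does not affect $D\setminus\xi$. Hence safety at $\xi$ depends only on a final segment of $s\cap\xi$. It holds trivially if $s\cap\xi$ is bounded in $\xi$.

**Lemma 2.** *Let $\Gamma$ be suitable, $\xi$ an infinite cardinal of $L_\Gamma$, and $g\subseteq\Gamma$. Assume:*

(i) *if $\xi\le\eta<\Gamma$ and $\eta\notin g$, then $g\cap b^\Gamma_\eta$ is bounded in $|\eta|^{L_\Gamma}$;*

(ii) *$g$ is safe at each $\zeta\in(\xi,\Gamma)$ which is not a cardinal of $L_\Gamma$;*

(iii) *the relation $\{(x,y)\mid [x,y,z]\in g\text{ for some }z\}$ is wellfounded.*

*Then $W^\gamma_\xi(g)$ is wellfounded for every suitable $\gamma\in(\xi,\Gamma]$.*

**Proof.** Let $D=D^\gamma_\xi(g)$. If $\gamma$ is $\Gamma$ or a cardinal of $L_\Gamma$, then the two models have the same cardinals and the same sets $b_\eta$ below $\gamma$. By (i) and induction $D\subseteq g$, and (iii) applies.

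Otherwise let $\mu=|\gamma|^{L_\Gamma}$ and $\zeta=(\mu^+)^{L_\gamma}$. Then $\xi\le\mu<\zeta<\gamma$, so $\zeta$ is not a cardinal of $L_\Gamma$. By Lemma 1(c), the same induction gives $D\cap\zeta\subseteq g$. Hence $D=D^\gamma_\zeta(D)\subseteq D^\gamma_\zeta(g)$, and (ii) applies. $\dashv$

We turn to the forcing. Fix in $L$ wellorderings $W_\alpha$ of $\kappa$, for $\alpha<\kappa^+$, with $W_\alpha$ of length at least $\alpha$. For $X\subseteq\kappa^+\times\kappa$ write $X_\alpha=\{\eta\mid(\alpha,\eta)\in X\}$ and $X{\restriction}\mu=X\cap(\kappa^+\times\mu)$. Call $X$ *small* if $|X{\restriction}\mu|<\mu$ for every infinite regular $\mu\le\kappa$.

**The Forcing $\mathcal P$.** A condition is a triple $p=(a,u,r)\in L$ such that $u$ is small, $a\subseteq u$, $r\subseteq u\setminus a$, and:

1. For each $(\alpha,\eta)\in r$, the cardinal $|\eta|$ is infinite and regular. For each regular $\mu$, fewer than $\mu$ members of $r$ have $|\eta|=\mu$.
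2. If $[x,y,z]\in a_\alpha$, then $x\,W_\alpha\,y$.
3. If $|\eta|$ is singular, then $\eta\in a_\alpha$ iff $a_\alpha\cap b_\eta$ is unbounded in $|\eta|$.
4. Each $a_\alpha$ is safe.

We put $q\le p$ if each component of $q$ includes that of $p$ and, for each $\alpha$, the set $a^q_\alpha\setminus a^p_\alpha$ is disjoint from $u^p_\alpha$ and from $b_\eta$ for all $\eta\in r^p_\alpha$.

The points of $u$ are *frozen* and those of $r$ are *restrained*. As (2)–(4) mention only $a$, we can always extend a condition by freezing a small set, or by restraining points of $u\setminus a$ within the limits of (1).

Let $G$ be $\mathcal P$-generic over $L$. Put $g_\alpha=\bigcup_{p\in G}a^p_\alpha$ and $R_\alpha=g_\alpha\cap\omega$.

**Lemma 3.** *$W^\kappa_\omega(R_\alpha)=W_\alpha$, and $R_\alpha$ is safe at $\omega$.*

**Proof.** We first show how to add an ordinal $\zeta$ to $a^p_\alpha$. Assume that neither (2) nor the definition of $\le$ forbids $\zeta$ and, if $|\zeta|$ is singular, that $u^p_\alpha\cap|\zeta|\in L_\zeta$.

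If $|\zeta|$ is not singular, add just $\zeta$ to $a^p_\alpha$ and $u^p_\alpha$. Otherwise add also $b_\zeta\setminus u^p_\alpha$, which is unbounded in $|\zeta|$ by Lemma 1(b). These further points have tag greater than $1$, so they violate neither (2) nor any restraint. They have regular cardinality, so Lemma 1(a) shows that (3) persists. Finally (4) persists because we have added at most one ordinal of each cardinality.

Next we check, for $\omega\le\eta<\kappa$, that $\eta\in g_\alpha$ iff $g_\alpha\cap b_\eta$ is unbounded in $|\eta|$.

- If $|\eta|$ is singular, some $p\in G$ freezes $\{\alpha\}\times(b_\eta\cup\{\eta\})$, and (3) applies.
- If $|\eta|$ is regular and $\eta\notin g_\alpha$, some $p\in G$ restrains $(\alpha,\eta)$. Then $g_\alpha\cap b_\eta=a^p_\alpha\cap b_\eta$ is bounded.
- If $|\eta|$ is regular and $\eta\in a^p_\alpha$, then $\eta\notin r^p_\alpha$. By (1) and Lemma 1(a), every sufficiently large $\zeta\in b_\eta$ can be added to $a^p_\alpha$. So if $\eta\in g_\alpha$, genericity makes $g_\alpha\cap b_\eta$ unbounded.

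Thus $D^\kappa_\omega(R_\alpha)=g_\alpha$. If $x\,W_\alpha\,y$, then $[x,y,z]$ can be added to any given $a^p_\alpha$ for all sufficiently large successor cardinals $z<\kappa$. Together with (2), this gives $W^\kappa_\omega(R_\alpha)=W_\alpha$.

Each set $\{\alpha\}\times[|\zeta|,\zeta)$ is frozen by some member of $G$, so $g_\alpha$ is safe by (4). Now apply Lemma 2 to $g_\alpha$, with $\Gamma=\kappa$ and $\xi=\omega$. $\dashv$

For a successor cardinal $\nu<\kappa$, let $\mathcal P^\nu$ consist of the conditions with $u{\restriction}\nu=r{\restriction}\nu^+=\emptyset$. The main work is in the next lemma.

**Lemma 4.** *The intersection of $\nu$ dense open subsets of $\mathcal P^\nu$ is dense.*

**Proof.** Work in $L$. Let $p_0\in\mathcal P^\nu$, let $E_i$ $(i<\nu)$ be dense open, and put $w=(\kappa,\nu,\mathcal P,p_0,\langle E_i\mid i<\nu\rangle)$. Let $\theta_i$ be the $i$-th ordinal $\theta$ with $w\in L_\theta\prec L_{\kappa^{++}}$. For $i\le\nu$ and cardinals $\lambda\in[\nu,\kappa)$, put
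$$M^\lambda_i=\text{the Skolem hull of }\lambda\cup\{w\}\cup\{\theta_j\mid j<i\}\text{ in }L_{\theta_i},\qquad \rho_i=\sup(M^\nu_i\cap\kappa).$$
The hull $M_i^\lambda$ has size $\lambda$, and the hulls increase continuously in both $i$ and $\lambda$.

Given $p_i$, form $p_i^*\in\mathcal P^\nu$ by doing the following for every cardinal $\lambda\in[\nu,\kappa)$ and every pair $(\alpha,\eta)\in M^\lambda_i\cap(\kappa^+\times\rho_i)$:

- if $|\eta|=\lambda$, freeze $(\alpha,\eta)$;
- if $|\eta|=\lambda^+$ and $(\alpha,\eta)\notin a^{p_i}$, freeze and restrain $(\alpha,\eta)$.

Let $p_{i+1}$ be the $<_L$-least extension of $p_i^*$ in $E_i$. At limits take componentwise unions.

It suffices to show that at each limit $i\le\nu$ the union $p_i=(a,u,r)$ is a condition. Only (3) and (4) are in question. Write $M^\lambda=M^\lambda_i$, $\rho=\rho_i$ and $a^j=a^{p_j}$. For $j<i$, the sequence $\langle\theta_k\mid k\le j\rangle$ is definable from $\theta_j$ and $w$. Hence $p_j$ and the function $\lambda\mapsto M^\lambda_j$ belong to $M^\nu$. In particular $a=a{\restriction}\rho$.

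**Claim 1.** *If $\lambda\in[\nu,\rho)$ is a cardinal, then $\lambda\in M^\lambda$, $\;a{\restriction}\lambda^+\subseteq M^\lambda$, and $M^\lambda\cap\kappa\subseteq\rho$.*

Let $\sigma<\kappa$ be the least ordinal in $M^\lambda\setminus\lambda$. If $\sigma>\lambda$, then $M^\lambda\cap\sigma=\lambda$, so $\sigma$ is regular by elementarity. Then $\sigma=\tau^+$ for some $\tau\in M^\lambda\cap\sigma=\lambda$, which is absurd. So $\lambda\in M^\lambda$. It follows that each $a^j{\restriction}\lambda^+$ belongs to $M^\lambda$, and having size at most $\lambda$, it is a subset of $M^\lambda$. Finally, choose a cardinal $\lambda'\in M^\nu\cap[\lambda,\kappa)$. For each $j<i$, the ordinal $\sup(M_j^{\lambda'}\cap\kappa)$ lies in $M^\nu\cap\kappa$, and so is below $\rho$.

**Claim 2.** *Let $\lambda\in[\nu,\rho)$ be a cardinal and $(\alpha,\eta)\in M^\lambda$, where $\lambda\le\eta<\kappa$.*

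(a) *For some $j<i$, the sets $a_\alpha$ and $a^j_\alpha$ agree on $[|\eta|,\eta)$.*

(b) *If $|\eta|>\lambda$ and $\eta\notin a_\alpha$, then $a_\alpha\cap b_\eta$ is bounded by a member of $M^\lambda\cap|\eta|$.*

By Claim 1 we can choose $j<i$ with $(\alpha,\eta)\in M^\lambda_j$ and $\eta<\rho_j$. Since $\eta\subseteq M_j^{|\eta|}$, the condition $p_j^*$ freezes $\{\alpha\}\times[|\eta|,\eta)$. This proves (a).

For (b), if $|\eta|$ is regular then $p_j^*$ restrains $(\alpha,\eta)$. If $|\eta|$ is singular, then each $\zeta\in b_\eta\setminus\lambda$ is definable from $\eta$ and the cardinal predecessor of $|\zeta|$. So $(\alpha,\zeta)\in M_j^{|\zeta|}$, and $p^*_j$ freezes it. In both cases $a_\alpha\cap b_\eta$ agrees with $a^j_\alpha\cap b_\eta$ from $\lambda$ on. The latter set is bounded in $|\eta|$, by smallness or by (3) for $p_j$. So $\max(\lambda,\sup(a^j_\alpha\cap b_\eta))$ is the required bound.

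**Claim 3.** *Let $\mu\in[\nu,\rho]$ be a cardinal and $\pi:M^\mu\to L_{\bar\theta}$ the transitive collapse. Suppose $\beta>\bar\theta$ and $L_\beta\models ZF^-$. Then $L_\beta$ contains $\langle\pi[M^\lambda]\mid\nu\le\lambda\le\mu\rangle$ and satisfies $|\bar\theta|=\mu$.*

The $\theta_j$ with $j<i$ are exactly the $\theta<\theta_i$ such that $w\in L_\theta\prec L_{\theta_i}$. Applying elementarity one formula at a time, we get
$$Y:=\{\pi(\theta_j)\mid j<i\}=\{\theta<\bar\theta\mid\pi(w)\in L_\theta\prec L_{\bar\theta}\}.$$
Thus $Y\in L_\beta$, and $Y$ has ordertype $i\le\mu$. The claim follows, because $\pi[M^\lambda]$ is the hull of $\lambda\cup\{\pi(w)\}\cup Y$ in $L_{\bar\theta}$, and for $\lambda=\mu$ this hull is all of $L_{\bar\theta}$.

*Verification of (3).* Let $\mu=|\eta|$ be singular. If $\eta\in a_\alpha$, then some $a^j_\alpha\cap b_\eta$ is already unbounded in $\mu$. So let $\eta\notin a_\alpha$. We may assume that $a_\alpha\cap\mu$ is unbounded in $\mu$. Then $\nu<\mu\le\rho$, and $\alpha\in M^\mu$ by Claim 1. If $\eta\in M^\mu$, then $(\alpha,\eta)\in M^\lambda$ for some $\lambda<\mu$, and Claim 2(b) applies.

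Otherwise let $\pi:M^\mu\to L_{\bar\theta}$ be the collapse. The critical point of $\pi^{-1}$ lies in $[\mu,\eta]$ and is regular in $L_{\bar\theta}$. Therefore $\beta(\eta)>\bar\theta$. By Claim 3, $L_{\beta(\eta)}$ contains
$$S=\bigcup_{\nu\le\lambda<\mu}\big(M^\lambda\cap[\lambda,\lambda^+)\big).$$
Now $a_\alpha\cap\mu\subseteq S$ by Claim 1, and $S\cap b_\eta$ is bounded in $\mu$ by Lemma 1(b).

*Verification of (4).* Suppose that $\gamma$ is suitable and that $\xi$ is a cardinal of $L_\gamma$ but not of $L$. We must show that $W^\gamma_\xi(a_\alpha)$ is wellfounded, and we may assume that $a_\alpha\cap\xi$ is unbounded in $\xi$. Let $\lambda=|\xi|$. Then $\nu\le\lambda<\rho$, and by Claim 1 we have $\alpha\in M^\lambda$ and $\xi\le M^\lambda\cap\lambda^+$. If $\xi\in M^\lambda$, we are done by Claim 2(a), since each $a^j_\alpha$ is safe.

So suppose $\xi=M^\lambda\cap\lambda^+$, and let $\pi:M^\lambda\to L_{\bar\theta}$ be the collapse. Then $\xi=\pi(\lambda^+)$. As $\xi$ is a cardinal of $L_\gamma$, Claim 3 gives $\gamma\le\bar\theta$. The ordinal $\Gamma=\pi(\kappa)$ is suitable and is inaccessible in $L_{\bar\theta}$, so in fact $\gamma\le\Gamma$. Let $g=\pi[a_\alpha\cap M^\lambda]$, so that $g\cap\xi=a_\alpha\cap\xi$. We check the hypotheses of Lemma 2.

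Hypothesis (i) is Claim 2(b), transported by $\pi$. For (ii), let $\zeta\in(\xi,\Gamma)$ be a non-cardinal of $L_\Gamma$. By Claim 2(a), $g$ agrees with some $\pi(a^j_\alpha)$ on a final segment of $\zeta$. By elementarity, $L_{\bar\theta}$ satisfies that $\pi(a^j_\alpha)$ is safe at $\zeta$. It is right, because only suitable ordinals below $\Gamma$ are relevant and wellfoundedness is absolute. Hypothesis (iii) holds because, by (2), $\pi^{-1}$ maps the relation in question into $W_\alpha$.

Hence $W^\gamma_\xi(a_\alpha)=W^\gamma_\xi(g)$ is wellfounded. $\dashv$

**Lemma 5.** *In $L[G]$, $\kappa$ is weakly inaccessible and $(\kappa^+)^L$ is a cardinal.*

**Proof.** By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two which agree at every index $\alpha$ that both mention. Their union extends both, so $\mathcal P$ has the $\kappa^+$-cc.

Fix a successor cardinal $\nu<\kappa$. Obtain $p^\nu\in\mathcal P^\nu$ from $p=(a,u,r)$ by deleting $a{\restriction}\nu$, $u{\restriction}\nu$ and $r{\restriction}\nu^+$. Let $I(p)$ be the set of indices $\alpha$ mentioned in the deleted parts, so that $|I(p)|<\nu$. We claim:

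$(*)$ If $s\in\mathcal P^\nu$ extends $p^\nu$ and $q^\nu$, and $a^p_\alpha\cap\nu=a^q_\alpha\cap\nu$ for all $\alpha\in I(p)\cap I(q)$, then the union $p'$ of $p,q,s$ is a common extension of $p$ and $q$, with $(p')^\nu=s$.

Indeed, each instance of (2)–(4) depends only on $a_\alpha\cap\nu$ or only on $a_\alpha\setminus\nu$. Likewise a restrained $\eta$ has $b_\eta\subseteq\nu$ if $\eta<\nu^+$, and $b_\eta\cap\nu=\emptyset$ otherwise. From $\nu$ on, the set $a^{p'}$ is that of $s$. Below $\nu$, it adds nothing to $a^p$ at indices in $I(p)$, and nothing to $a^q$ at indices in $I(q)$.

Taking $p=q$ in $(*)$ shows that $p\mapsto p^\nu$ is a projection. So $H=G\cap\mathcal P^\nu$ is $\mathcal P^\nu$-generic, and $G$ is generic over $L[H]$ for $\mathcal Q=\{p\mid p^\nu\in H\}$. By Lemma 4, $L[H]$ has no new $\nu$-sequences of ordinals. So in $L[H]$ we have $\nu^{<\nu}=\nu$, the cardinal $\nu^+$ is preserved, and $\operatorname{cf}\kappa>\nu$. There the $\Delta$-system lemma, applied to the sets $I(p)$, shows with $(*)$ that $\mathcal Q$ has the $\nu^+$-cc.

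Thus in $L[G]$, $\nu^+$ is still a cardinal and $\operatorname{cf}\kappa>\nu$. As $\nu$ was arbitrary, the lemma follows. $\dashv$

It remains to turn safety into a definable wellordering. The *pattern* of a finite sequence $\langle\beta_k\mid k<n\rangle$ of ordinals is the pair $(n,\{(k,l)\mid\beta_k<\beta_l\})$. Any set of patterns is coded by a real.

**Lemma 6.** *In $L[G]$, for each $\alpha<\kappa^+$ there is a wellfounded tree $T$ on $\kappa$, of rank at least $\alpha$, such that membership in $T$ depends only on the pattern of a sequence.*

**Proof.** Let $\mathcal A=(L_\kappa,\in,g_\alpha)$. This structure has definable Skolem functions, and $W_\alpha$ is definable in it. List its ordinal-valued functions definable without parameters as $\tau_0,\tau_1,\dots$, where the variables of $\tau_k$ are among $v_0,\dots,v_k$. The *trace* of a $W_\alpha$-descending sequence $\vec x=\langle x_k\mid k<n\rangle$ is $\langle\tau_k(\vec x)\mid k<n\rangle$. Let $T$ consist of all finite sequences from $\kappa$ which have the same pattern as some trace. Taking traces preserves proper extension, so if $T$ is wellfounded its rank is at least $\alpha$.

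Suppose $\langle\beta_k\mid k<\omega\rangle$ were a branch of $T$. By compactness, some model of the theory of $\mathcal A$ contains a sequence $\vec x=\langle x_k\mid k<\omega\rangle$ which descends in its version of $W_\alpha$ and satisfies
$$\tau_k(\vec x)<\tau_l(\vec x)\iff\beta_k<\beta_l\qquad\text{for all }k,l.$$
The ordinals of the Skolem hull of the $x_k$ are the $\tau_k(\vec x)$, so this hull is wellfounded. It is therefore isomorphic to some $(L_\gamma,\in,h)$ with $\gamma$ suitable. The theory of $\mathcal A$ specifies $R_\alpha$ and includes the decoding recursion, so $h=D^\gamma_\omega(R_\alpha)$. The $x_k$ now show that $W^\gamma_\omega(R_\alpha)$ is illfounded, contrary to Lemma 3. $\dashv$

**Proof of the Theorem.** Force over $L[G]$ with the Lévy collapse $\operatorname{Col}(\omega,{<}\kappa)$. By Lemma 5 it has the $\kappa$-cc, so in the final model $\omega_1=\kappa$ and $\omega_2=(\kappa^+)^L$. Each real $x$ lies in the extension of $L[G]$ by some $\operatorname{Col}(\omega,{<}\delta)$ with $\delta<\kappa$. There $\kappa$ is still a limit cardinal, so $\omega_1^{L[x]}<\kappa$.

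Given $\alpha<\omega_2$, take $T$ from Lemma 6. Its Kleene–Brouwer ordering is a wellordering of length at least $\alpha$. Code finite sequences of countable ordinals by finite sequences of wellorderings of subsets of $\omega$. The set of codes is $\Pi^1_1$, and comparing the coded ordinals is $\Delta^1_2$. Hence membership in $T$ and the Kleene–Brouwer ordering are $\Delta^1_2$ in the codes, relative to the real which lists the patterns of $T$.

Placing all reals that do not code a member of $T$ in one bottom class, we obtain a $\boldsymbol\Delta^1_2$ prewellordering of the reals of length at least $\alpha$. So $\boldsymbol\delta^1_2\ge\omega_2$, and equality holds by Kunen–Martin. $\dashv$

Omitting the collapse gives the second theorem of Friedman-Woodin [96] as well.

**Theorem 2.** *In $L[G]$, $\kappa$ is weakly inaccessible, and every ordinal below $\kappa^+$ is bounded by the length of a wellordering of $\kappa$ which is $\boldsymbol\Delta_1$ over $L_\kappa[x]$ for some real $x$.*

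**Proof.** Let $x$ list the patterns of a tree $T$ from Lemma 6, and identify $\kappa^{<\omega}$ with $\kappa$ by a $\Delta_1$ bijection. Order $T$ by the Kleene–Brouwer ordering, and put the remaining ordinals after it in their natural order. $\dashv$

**Remark.** The construction in Lemma 4 takes no steps to code the members of $a$ at regular cardinals. So the set $g$ in the verification of (4) may well be larger than the set that $L_\Gamma$ decodes from $g\cap\xi$. Lemma 2 needs only an inclusion, which is why freezing and restraining are enough.

## References

Beller-Jensen-Welch [82] *Coding the Universe*, London Mathematical Society Lecture Note Series 47, Cambridge University Press.

David [82] A Very Absolute $\Pi^1_2$ Real Singleton, Annals of Mathematical Logic 23, pp. 101–120.

Friedman [94] A Large $\Pi^1_2$ Set, Absolute for Set Forcings, Proceedings of the American Mathematical Society 122, pp. 253–256.

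Friedman [97] Coding Without Fine Structure, Journal of Symbolic Logic 62; arXiv:math/9509208.

Friedman [99] David's Trick, in *Sets and Proofs*, Cambridge University Press; arXiv:math/9712273.

Friedman-Schindler-Schrittesser [14] Coding over Core Models, arXiv:2209.08696.

Friedman-Velickovic [97] $\Delta_1$-Definability, Annals of Pure and Applied Logic 89, pp. 93–99.

Friedman-Woodin [96] $\boldsymbol\delta^1_2$ Without Sharps, Proceedings of the American Mathematical Society 124, pp. 2211–2213.

Jensen-Solovay [70] Some Applications of Almost Disjoint Sets, in *Mathematical Logic and Foundations of Set Theory*, North-Holland, pp. 84–104.

Martin [77] Descriptive Set Theory: Projective Sets, in *Handbook of Mathematical Logic*, Barwise (editor), North-Holland, pp. 783–815.
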